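\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent{\bf\large The exact order of independence in a refinement of the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers}

\vskip 0.3cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Let $S_n$ be the partial sums of identically distributed real random variables. For independent summands and $0<p<2$, Li, Qi, and Rosalsky characterized the almost sure convergence of $\sum n^{-1-1/p}|S_n|$. We consider $\sum a_n|S_n|^q$ for every $q>0$ and every summable sequence $a_n\ge0$ with infinitely many positive terms. For each $k\ge2$ we determine exactly when independence can be replaced by $k$-wise independence without changing the criterion for almost sure convergence. This is possible if and only if
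\[
\left\{\begin{array}{l}
\sum_{n\ge m}a_nn^{q/2}=O\big(m^{q/2}\sum_{n\ge m}a_n\big),\quad\mbox{or}\\[1mm]
k\ge4\ \mbox{and}\ q\le2\lfloor k/2\rfloor,\quad\mbox{or}\\[1mm]
k\ge4\ \mbox{and}\ \sum_n a_nn^{q/2}=\infty .
\end{array}\right.
\]
In each case the criterion consists of three explicit series. Thus the least order of independence that works for all weights is the smallest even integer not less than $\max\{4,q\}$. For pairwise independent summands we also prove a Banach space version, and we find the exact class of weights for which it holds in each space $\ell_r$.

\vskip 0.3cm

\noindent{\bf Keywords} Strong law of large numbers $\cdot$ Weighted series of partial sums $\cdot$ $k$-wise independence $\cdot$ Zero-one law $\cdot$ Type of a Banach space

\vskip 0.3cm

\noindent{\bf Mathematics Subject Classification} Primary: 60F15; Secondary: 60B12 $\cdot$ 60G50

\section{Introduction and preliminaries}

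Let $X$ be a random variable with values in a real separable Banach space $(\B,\|\cdot\|)$. Let $\{X_n;\,n\ge1\}$ be copies of $X$, by which we mean only that each has the law of $X$, and put $S_n=X_1+\cdots+X_n$. The sequence is {\it $k$-wise independent} if any $k$ of its terms are independent. The Kolmogorov-Marcinkiewicz-Zygmund strong law needs no more than $k=2$.

\begin{theorem}
{\rm (Etemadi [7] for $p=1$, Rio [14] for $1<p<2$).} Let $1\le p<2$ and let the $X_n$ be real and pairwise independent. If $\E|X|^p<\infty$ and $\E X=0$, then $S_n/n^{1/p}\to0$ almost surely (a.s.).
\end{theorem}

Building on work of Hechner and Heinkel [8], Li, Qi, and Rosalsky refined the strong law for independent summands.

\begin{theorem}
{\rm (Li, Qi, and Rosalsky [12]).} Let $0<p<2$, let the $X_n$ be real and independent, and put $\tilde u_n=\inf\{t:\PP(|X|>t)<1/n\}$. Then $\sum n^{-1-1/p}|S_n|<\infty$ a.s. if and only if
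\[
\left\{\begin{array}{ll}
\E|X|^p<\infty & (p<1),\\[1mm]
\E X=0,\ \ \sum_n\frac1n|\E XI\{|X|\le n\}|<\infty,\ \ \sum_n\frac1n\int_{\min\{\tilde u_n,n\}}^n\PP(|X|>t)\,dt<\infty & (p=1),\\[1mm]
\E X=0,\ \ \int_0^\infty\PP^{1/p}(|X|>t)\,dt<\infty & (p>1).
\end{array}\right.
\]
\end{theorem}

The same authors [13] went on to study $\sum n^{-1-q/p}\|S_n\|^q$, mainly for $q\ge1$, and Th\`anh [16] took up the remaining exponents. These papers assume full independence, and use it through inequalities such as those of L\'evy and Hoffmann-J{\o}rgensen. Rio's method has been extended to other normalizations (see Th\`anh [17]), but the necessity half of Theorem 1.2 raises a different problem. One has to show that a large summand is not cancelled by the others, and pairwise independent summands can cancel so well that their partial sums are a.s. bounded (Janson [10]).

We determine how much independence the refinement needs, for all exponents and all weights. A {\it weight sequence} is a sequence $a_n\ge0$ such that
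\[
0<b_n:=\sum_{i\ge n}a_i<\infty\qquad\mbox{for all }n\ge1.
\]
For $q>0$ we study
\[
L=\sum_{n=1}^\infty a_n\|S_n\|^q .
\]

One definition is needed for the vector-valued results. For $1\le s\le2$, we say that $\B$ is of {\it pairwise type $s$} if there is a constant $C$ such that
\[
\E\Big\|\sum_{i=1}^n(Y_i-\E Y_i)\Big\|^s\le C\sum_{i=1}^n\E\|Y_i\|^s \tag{1.1}
\]
for all bounded pairwise independent $Y_1,\dots,Y_n$. Every space is of pairwise type $1$, and every Hilbert space, including the real line, is of pairwise type $2$. For real variables, (1.1) is the von Bahr-Esseen inequality of Chen, Bai, and Sung [6]. For independent $Y_i$, (1.1) holds whenever $\B$ is of Rademacher type $s$ (Hoffmann-J{\o}rgensen and Pisier [9]).

Section 2 states the results. Section 3 contains general lemmas, the main one being a lower bound for $L$ that uses only pairwise independence. The convergence criteria are proved in Section 4, and their optimality in Section 5. Truncation at quantiles comes from [8], and the use of the tail sums $b_n$ from [12]. The letter $C$ stands for a finite constant that may change from line to line.

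\section{Statement of the main results}

For $0<v\le1$ and $n\ge1$ put
\[
Q(v)=\inf\{t\ge0:\PP(\|X\|>t)\le v\},\qquad u_n=Q(1/n),
\]
\[
\mu_n=\E XI\{\|X\|\le u_n\},\qquad \sigma_n^2=n\,\E\|X\|^2I\{\|X\|\le u_n\}.
\]
The three conditions on the law of $X$ are
\begin{gather*}
\sum_{n=1}^\infty\int_0^{1/n}\min\{1,b_nQ^q(v)\}\,dv<\infty,\tag{A}\\
\sum_{n=1}^\infty a_n\|n\mu_n\|^q<\infty,\tag{B}\\
\sum_{n=1}^\infty a_n\sigma_n^q<\infty.\tag{C}
\end{gather*}
They control the large summands, the drift, and the fluctuation of the small summands, respectively. The condition on the weights, for $1\le s\le2$, is
\[
\sup_{m\ge1}\ \frac{1}{m^{q/s}b_m}\sum_{n\ge m}a_nn^{q/s}<\infty.\tag{$W_s$}
\]
For $a_n=n^{-1-q/p}$, condition $(W_s)$ holds exactly when $p<s$.

\begin{theorem}
Let $k\ge2$, let $q>0$, and let $\{a_n\}$ be a weight sequence. The following statements are equivalent.
\begin{description}
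\item[(i)] For every real $X$ and every $k$-wise independent sequence of copies of $X$, we have $L<\infty$ a.s. if and only if this is so for independent copies of $X$.
\item[(ii)] For every real $X$ and every $k$-wise independent sequence of copies of $X$, we have $L<\infty$ a.s. if and only if {\rm (A), (B),} and {\rm (C)} hold.
\item[(iii)] At least one of the following is true:

{\rm (a)} $(W_2)$ holds;\quad {\rm (b)} $k\ge4$ and $q\le2\lfloor k/2\rfloor$;\quad {\rm (c)} $k\ge4$ and $\sum a_nn^{q/2}=\infty$.
\end{description}
\end{theorem}

Case (c) is degenerate: there the series converges a.s. only for $X=0$. The weights $a_n=n^{-1-q/2}\ln^{-2}(n+1)$ satisfy neither (a) nor (c), which gives the following corollary.

\begin{corollary}
For given $q>0$, statement {\rm (i)} holds for all weight sequences if and only if $k$ is at least the smallest even integer not less than $\max\{4,q\}$.
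\end{corollary}

The positive part of Theorem 2.1 comes from the next two results. The first includes a zero-one law and a strong law.

\begin{theorem}
Let $1\le s\le2$ and $q>0$, and assume $(W_s)$. Suppose that the $X_n$ are pairwise independent and $\B$ is of pairwise type $s$, or that they are independent and $\B$ is of Rademacher type $s$. Then
\[
\PP(L<\infty)>0\iff\PP(L<\infty)=1\iff{\rm (A)}\mbox{ and }{\rm (B)}\mbox{ hold}.
\]
In that event $b_n^{1/q}S_n\to0$ a.s.
\end{theorem}

\begin{theorem}
Let $X$ be real, let $q>0$, and let $\{a_n\}$ be any weight sequence.
\begin{description}
\item[(i)] If the $X_n$ are $k$-wise independent for some even $k\ge q$, then {\rm (A), (B),} and {\rm (C)} imply that $L<\infty$ a.s.
\item[(ii)] If the $X_n$ are $4$-wise independent and $L<\infty$ a.s., then {\rm (A), (B),} and {\rm (C)} hold.
\end{description}
\end{theorem}

The hypothesis $(W_s)$ of Theorem 2.2 is also optimal in every $\ell_r$.

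\begin{theorem}
Let $1\le r<\infty$, $1/r+1/r'=1$, and $s=\min\{r,r'\}$. Then $\ell_r$ is of pairwise type $s$. Moreover, {\rm (A)} and {\rm (B)} characterize the a.s. finiteness of $L$ for all pairwise independent, identically distributed $\ell_r$-valued sequences if and only if $(W_s)$ holds.
\end{theorem}

For power weights, the range in Theorem 2.4 is $p<\min\{r,r'\}$. For independent summands it is $p<\min\{r,2\}$, so the two ranges differ when $r>2$. On the line, power weights give the following special case of Theorem 2.2.

\begin{corollary}
Let $0<p<2$ and $q>0$, and let the $X_n$ be real and pairwise independent. Then $\sum n^{-1-q/p}|S_n|^q<\infty$ a.s. if and only if
\[
\left\{\begin{array}{ll}
\int_0^1Q^q(v)v^{q/p-1}dv<\infty&(q<p),\\[1mm]
\int_0^1Q^p(v)\big(1+\ln^+\frac1{vQ^p(v)}\big)dv<\infty&(q=p),\\[1mm]
\E|X|^p<\infty&(q>p),
\end{array}\right.\tag{2.1}
\]
and, in addition, $\sum|\mu_n|^q/n<\infty$ if $p=1$, and $\E X=0$ if $p>1$.
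\end{corollary}

\begin{remark}
These conditions depend only on the law of $X$, so Theorem 1.2 holds as stated for pairwise independent summands. Every space is of pairwise type $1$, and a space of stable type $p\in[1,2)$ is of Rademacher type $s$ for some $s>p$. Hence Theorem 2.2 also covers the a.s. criteria in Corollary 2.1 and Theorems 2.3 and 2.4 of [12].
\end{remark}

\begin{remark}
For $q\le2\lfloor k/2\rfloor$, including $k=2,3$, Theorem 2.3 shows that {\rm (A)--(C)} describe the real laws for which every $k$-wise independent sequence has $L<\infty$ a.s. We do not describe these laws when $q>2\lfloor k/2\rfloor$ and statement {\rm (iii)} of Theorem 2.1 fails.
\end{remark}

\section{Some general results for $\sum a_n\|S_n\|^q$}

Enlarge the probability space by independent uniform variables $U_i$ on $(0,1)$, independent of the $X_n$. Let $V_i$ be the value of $\PP(\|X\|>t)+U_i\PP(\|X\|=t)$ at $t=\|X_i\|$. Then $V_i$ is uniform on $(0,1)$ and $\|X_i\|=Q(V_i)$ a.s. The pairs $(X_i,V_i)$ are copies of a pair $(X,V)$ and have the same order of independence as the $X_i$. Put
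\[
T_n(v)=\sum_{i=1}^nX_iI\{V_i>v\},\qquad t_l=Q(2^{-l}),\qquad\Delta_l=(2^{-l-1},2^{-l}]\quad(l\ge0).
\]
If $0<v\le1/n$, the events $\{V>v\}$ and $\{\|X\|\le u_n\}$ both contain $\{V>1/n\}$, and $\|X\|\le Q(v)$ on each of them. Hence
\[
\|\E T_n(v)-n\mu_n\|\le Q(v),\qquad\big|n\E\|X\|^2I\{V>v\}-\sigma_n^2\big|\le Q^2(v).\tag{3.1}
\]
For $t\ge0$ and an integer $N\ge1$ define
\[
F(t,N)=\frac1N\sum_{n=1}^N\min\{1,b_nt^q\}.
\]
This function is nondecreasing in $t$ and nonincreasing in $N$. Also $F(t,N)\ge\min\{1,b_Nt^q\}$, and $F(\lambda t,N)\le\lambda^qF(t,N)$ for $\lambda\ge1$.

\begin{lemma}
Condition {\rm (A)} is equivalent to $\sum_lF(t_l,2^l)<\infty$. It implies that $\sum_jb_{2^j}t_{j+h}^q<\infty$ for every integer $h\ge0$, and that $\sum_na_nQ^q(\eps/n)<\infty$ for every $\eps\in(0,1]$.
\end{lemma}

{\it Proof}~ The series in (A) equals $\int_0^1\sum_{n\le1/v}\min\{1,b_nQ^q(v)\}\,dv$. The integral over $\Delta_l$ lies between $\frac12F(t_l,2^l)$ and $F(t_{l+1},2^{l+1})$, which gives the equivalence. Next,
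\[
\min\{1,b_{2^j}t_{j+h}^q\}\le F(t_{j+h},2^j)\le2^hF(t_{j+h},2^{j+h}).
\]
Finally, if $2^{-h}\le\eps/2$, then $\sum_{2^j\le n<2^{j+1}}a_nQ^q(\eps/n)\le b_{2^j}t_{j+h}^q$. ~$\Box$

\vskip 0.3cm

Part (i) of the next lemma is a self-improvement of the kind found by Ari\~no and Muckenhoupt [1]. Part (ii) shows that (A) need only be checked at the scales where the tail of $X$ is heavy.

\begin{lemma}
Assume $(W_s)$.

{\bf (i)} There are $K\ge1$ and $\gamma>q/s$ such that $b_n\le K(m/n)^\gamma b_m$ for $1\le m\le n$.

{\bf (ii)} Fix $\beta\in(1/s,\gamma/q)$ and put $\tau_l=\max_{0\le g\le l}2^{\beta(l-g)}t_g$. Call $l$ a record if $\tau_l=t_l$. If the sum of $F(t_l,2^l)$ over the records is finite, then $\sum_{l\ge0}F(\tau_l,2^l)<\infty$.
\end{lemma}

{\it Proof}~ (i) Let $\Gamma(m)=\sum_{n\ge m}a_nn^{q/s}$, so that $m^{q/s}b_m\le\Gamma(m)\le C_0m^{q/s}b_m$ for some $C_0>1$. Choose an integer $D$ with $C_0D^{-q/s}\le1/2$. Splitting $b_m$ at $Dm$ gives
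\[
\Gamma(m)\le C_0\big(\Gamma(m)-\Gamma(Dm)\big)+\tfrac12\Gamma(Dm).
\]
Thus $\Gamma(Dm)\le\frac{C_0-1}{C_0-1/2}\Gamma(m)$. By iteration, $\Gamma(n)\le C(m/n)^\alpha\Gamma(m)$ for $m\le n$ and some $\alpha>0$. Take $\gamma=q/s+\alpha$.

(ii) We claim that there is $\theta>0$ such that, whenever $b_Nt^q\le1$ and $h\ge0$ is an integer,
\[
F(2^{\beta h}t,2^hN)\le C2^{-\theta h}\big(F(t,N)+1/N\big).\tag{3.2}
\]
Let $\lambda=\lceil2^{h\beta q/\gamma}\rceil$, $M=2^h/\lambda\ge1$, and $\eta=\min\{\gamma,1/2\}$. For $n\ge\lambda$, part (i) gives $2^{\beta hq}b_n\le Kb_{\lfloor n/\lambda\rfloor}$. For $m>N$ it gives $b_mt^q\le K(N/m)^\eta F(t,N)$. Therefore
\[
2^hN\,F(2^{\beta h}t,2^hN)\le\lambda+K\lambda\sum_{m\le MN}\min\{1,b_mt^q\}\le\lambda+3K^2\lambda M^{1-\eta}NF(t,N).
\]
Divide by $2^hN=\lambda MN$. Since $M\ge\frac12 2^{h(1-\beta q/\gamma)}$, this proves (3.2).

Now $0$ is a record, and $\tau_l=2^{\beta(l-g)}t_g$ where $g$ is the last record not exceeding $l$. For all but finitely many records $g$ we have $F(t_g,2^g)<1$, hence $b_{2^g}t_g^q<1$, and (3.2) gives
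\[
\sum_{h\ge0}F(2^{\beta h}t_g,2^{g+h})\le C\big(F(t_g,2^g)+2^{-g}\big).
\]
For each remaining record the left side is still finite, by (3.2) and $F(\lambda t,N)\le\lambda^qF(t,N)$. Summing over the records completes the proof. ~$\Box$

\begin{lemma}
For any numbers $y_n\ge0$ and $M>0$,
\[
\sum_na_ny_n^q\big(\PP(\|S_n\|\ge y_n)-\PP(L>M)\big)^+\le M.
\]
\end{lemma}

{\it Proof}~ We have $M\ge\E LI\{L\le M\}\ge\sum_na_ny_n^q\,\PP(\|S_n\|\ge y_n,\,L\le M)$. ~$\Box$

\vskip 0.3cm

The next lemma drives both necessity proofs. It says that if large summands are seldom cancelled, then their contributions to $L$, each capped at $1$, have a finite expected sum.

\begin{lemma}
Let the $X_n$ be pairwise independent. Let $0<\delta\le\eps<1$ and $\rho>0$ satisfy $\PP(L<\infty)>2(\eps+\rho)$. Let $\mathcal R$ be a set of nonnegative integers, and let $y_n\ge0$ satisfy $\sum a_ny_n^q<\infty$. Suppose that
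\[
\sum_{i=1}^n\PP\big(V_i\in\Delta_l,\ \|T_n(\eps/n)\|>t_l/2\big)\le\rho\,n2^{-l-1}\tag{3.3}
\]
whenever $l\in\mathcal R$, $n\le\delta2^l$, and $t_l>y_n$. Then
\[
\sum_{l\in\mathcal R}2^{-l}\sum_{i\ge1}\min\Big\{1,\ t_l^q\sum_{i\le n\le\delta2^l}a_n\Big\}<\infty.\tag{3.4}
\]
\end{lemma}

{\it Proof}~ The pairs $(n,l)$ with $t_l\le y_n$ contribute to (3.4) at most
\[
\sum_na_ny_n^q\sum_{l:\,2^l\ge n}n2^{-l}\le2\sum_na_ny_n^q<\infty.
\]
Let $\mathcal G$ be the set of pairs with $l\in\mathcal R$, $n\le\delta2^l$, and $t_l>y_n$. Put
\[
\phi_l(i)=\min\Big\{1,\ t_l^q\sum_{n\ge i,\ (n,l)\in\mathcal G}a_n\Big\},\qquad w_{n,l}=\phi_l(n)-\phi_l(n+1).
\]
Then $0\le w_{n,l}\le a_nt_l^q$, and $w_{n,l}=0$ off $\mathcal G$. It remains to prove that $\sum_l2^{-l}\sum_i\phi_l(i)<\infty$.

Let $N_{n,l}$ count the $i\le n$ with $V_i\in\Delta_l$. For $(n,l)\in\mathcal G$, let $D_{n,l}$ be the event that exactly one of $V_1,\dots,V_n$ is at most $\eps/n$, that this one lies in $\Delta_l$, and that $\|T_n(\eps/n)\|\le t_l/2$. On $D_{n,l}$ we have $\|S_n\|\ge t_l/2$, and for fixed $n$ these events are disjoint. Since $\Delta_l\subset(0,\eps/n]$, pairwise independence and (3.3) give
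\[
\PP(D_{n,l})\ge(1-\eps-\rho)\,n2^{-l-1}=(1-\eps-\rho)\,\E N_{n,l}.
\]
Fix $l_0$ and set
\[
Y=\sum_{l\le l_0}\sum_nw_{n,l}N_{n,l}=\sum_i\sum_{l\le l_0}\phi_l(i)I\{V_i\in\Delta_l\},\qquad Y'=\sum_{l\le l_0}\sum_nw_{n,l}I(D_{n,l}).
\]
Then $Y'\le\min\{Y,2^qL\}$ and $\E(Y-Y')\le(\eps+\rho)\E Y$. Also $Y$ is a finite sum of pairwise independent $[0,1]$-valued variables, so ${\rm Var}\,Y\le\E Y$. If $\E Y>0$, it follows that
\[
\PP\big(2^qL\le\tfrac14\E Y\big)\le\PP\big(Y\le\tfrac34\E Y\big)+\PP\big(Y-Y'\ge\tfrac12\E Y\big)\le\frac{16}{\E Y}+2(\eps+\rho).
\]
If $\E Y=\sum_{l\le l_0}2^{-l-1}\sum_i\phi_l(i)$ tended to infinity with $l_0$, we would get $\PP(L<\infty)\le2(\eps+\rho)$, contrary to the hypothesis. ~$\Box$

\section{Proofs of Theorems 2.2 and 2.3 and Corollary 2.2}

Under either hypothesis of Theorem 2.2, inequality (1.1) applies to bounded functions $Y_i$ of $(X_i,V_i)$. Let $\beta$ and $\tau_l$ be as in Lemma 3.2. The following maximal inequality adapts Rio's [14] combination of dyadic blocks with truncation at several levels.

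\begin{lemma}
Under the hypotheses of Theorem 2.2, let $M_j=\max_{n\le2^j}\|S_n-\E T_n(2^{-j})\|$. Then $\PP(M_j>\tau_l)\le C2^{j-l}$ for $1\le j\le l$.
\end{lemma}

{\it Proof}~ For $1\le h\le l$ let $X_i^{(h)}=X_iI\{V_i\in\Delta_{h-1}\}$ and $Z_i=X_i^{(h)}-\E X_i^{(h)}$. Note that $\|X_i^{(h)}\|\le t_h$. For an interval $J$ of integers put $x=|J|2^{-h}$. By (1.1),
\[
\E\Big\|\sum_{i\in J}Z_i\Big\|^s\le Cxt_h^s.
\]
If $x\le1$, the same bound holds for $\E(\sum_{i\in J}\|Z_i\|)^s$. Indeed, $\sum_{i\in J}\|Z_i\|\le t_h(N+x)$, where $N$ counts the $i\in J$ with $V_i\in\Delta_{h-1}$, and $\E N^s\le\E N^2\le x+x^2$.

Let $r=\min\{h,j\}$. For $n\le2^j$, the set $\{1,\dots,n\}$ is a disjoint union of at most one dyadic interval of each length $2^r,\dots,2^j$ and a subset of one dyadic interval of length $2^r$. Bound the maximum over the intervals of a given length by their $\ell_s$-sum. Since $j-r\le l-h$, this gives
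\[
\Big(\E\max_{n\le2^j}\Big\|\sum_{i\le n}Z_i\Big\|^s\Big)^{1/s}\le C(l-h+2)2^{(j-h)/s}t_h.
\]
For $h>j$ we also have $2^j\|\E X_1^{(h)}\|\le2^{j-h}t_h\le2^{(j-h)/s}t_h$. Sum over $h$, using $t_h\le2^{-\beta(l-h)}\tau_l$ and $\beta>1/s$, to obtain
\[
\E\max_{n\le2^j}\|T_n(2^{-l})-\E T_n(2^{-j})\|^s\le C2^{j-l}\tau_l^s.
\]
Outside an event of probability at most $2^{j-l}$, we have $S_n=T_n(2^{-l})$ for all $n\le2^j$. Markov's inequality finishes the proof. ~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.2} ({\bf Sufficiency})~ Assume (A). By Lemma 4.1,
\[
\sum_{j\ge1}\E\min\{1,b_{2^{j-1}}M_j^q\}\le C\sum_{l\ge1}\sum_{j=1}^l2^{j-l}\min\{1,b_{2^{j-1}}\tau_l^q\}\le C\sum_lF(\tau_l,2^l),
\]
which is finite by Lemmas 3.1 and 3.2. Hence $\sum_jb_{2^{j-1}}M_j^q<\infty$ a.s. For $2^{j-1}<n\le2^j$, (3.1) gives $\|S_n-n\mu_n\|\le M_j+t_j$. By Lemma 3.1, therefore, (A) alone implies
\[
\sum_na_n\|S_n-n\mu_n\|^q<\infty\quad\mbox{and}\quad b_n\|S_n-n\mu_n\|^q\to0\quad\mbox{a.s.}\tag{4.1}
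\]
If (B) also holds, then $L<\infty$ a.s. For $i\ge n$ we have $n\|\mu_n-\mu_i\|\le u_i$, so
\[
b_n\|n\mu_n\|^q\le C\sum_{i\ge n}a_i\big(\|i\mu_i\|^q+u_i^q\big)\to0.
\]
Thus $b_n^{1/q}S_n\to0$ a.s. ~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.2} ({\bf Necessity})~ Suppose that $\eps:=\frac17\PP(L<\infty)>0$, and write $T_n=T_n(\eps/n)$. Let $\mathcal R$ be the set of records $l$ with $t_l>0$. For $l\in\mathcal R$ and $2^{-l}<v\le1$ we have $Q(v)\le(2^{1-l}/v)^\beta t_l$. So if $0<\delta\le\eps$ and $n\le\delta2^l$, then (1.1) gives
\[
\E\|T_n-\E T_n\|^s\le Cn\int_{\eps/n}^1Q^s(v)\,dv\le Cn2^{-l}(\delta/\eps)^{\beta s-1}t_l^s.
\]
Since $\beta s>1$, we can fix $\delta$ so small that
\[
\PP(\|T_n-\E T_n\|>t_l/8)\le\eps n2^{-l-1}\le\eps\qquad(l\in\mathcal R,\ n\le\delta2^l).\tag{4.2}
\]

Put $y_n=4\|\E T_n\|$ if some $l\in\mathcal R$ satisfies $n\le\delta2^l$ and $t_l\le4\|\E T_n\|$, and put $y_n=0$ otherwise. In the first case, (4.2) and $\PP(S_n\ne T_n)\le\eps$ give $\PP(\|S_n\|\ge y_n/8)\ge1-2\eps$. Lemma 3.3, with $M$ chosen so that $\PP(L>M)\le1-3\eps$, shows that $\sum a_ny_n^q<\infty$.

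Now let $l\in\mathcal R$, $n\le\delta2^l$, and $t_l>y_n$. Then $\|\E T_n\|<t_l/4$. With $N=N_{n,l}$ as in Lemma 3.4, the left side of (3.3) is
\[
\E NI\{\|T_n\|>t_l/2\}\le\PP(\|T_n\|>t_l/2)+\E N(N-1)\le2\eps\,n2^{-l-1}.
\]
So Lemma 3.4 applies with $\rho=2\eps$, and (3.4) holds.

By Lemma 3.2(i) there is $h\ge0$ such that $\sum_{i\le n\le\delta2^l}a_n\ge b_i/2$ whenever $i\le2^{l-h}$. For $l\ge h$, the $l$th term of (3.4) is then at least $2^{-h-1}F(t_l,2^{l-h})\ge2^{-h-1}F(t_l,2^l)$. Lemmas 3.2(ii) and 3.1 yield (A). Hence (4.1) holds, and (B) follows because $L<\infty$ with positive probability. ~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.3}~ For $\eps\in(0,1]$ write $T_n=T_n(\eps/n)$, $\xi_n=XI\{V>\eps/n\}$, and
\[
z_n^2=\E T_n^2=n\E\xi_n^2+n(n-1)(\E\xi_n)^2.
\]
Then $\max\{n\E\xi_n^2,(\E T_n)^2\}\le z_n^2\le n\E\xi_n^2+(\E T_n)^2$. By (3.1) and Lemma 3.1,
\[
\mbox{under (A),\quad (B) and (C) both hold}\iff\sum_na_nz_n^q<\infty.\tag{4.3}
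\]
If the $X_n$ are $k$-wise independent with $k$ even, then $\E(T_n-\E T_n)^k$ has the same value as for independent summands. By Rosenthal's inequality [15] it is at most $C_k((n\E\xi_n^2)^{k/2}+n\E\xi_n^k)$. Since $|\xi_n|\le Q(\eps/n)$, we obtain
\[
(\E T_n^k)^{1/k}\le C_k\big(z_n+Q(\eps/n)\big),\tag{4.4}
\]
with $C_k$ depending only on $k$.

(i) Take $\eps=1$. By (4.3), (4.4), and Lemma 3.1, $\sum a_n\E|T_n|^q<\infty$. It remains to treat $S_n-T_n=\sum_{i\le n}X_iI\{V_i\le1/n\}$.

By (A) and the Borel-Cantelli lemma, a.s. only finitely many $i$ satisfy both $V_i\le1/i$ and $b_i|X_i|^q>1$. These indices do not affect convergence, since $\sum a_n<\infty$. So we may replace $X_i$ in $S_n-T_n$ by $X_i'=X_iI\{b_i|X_i|^q\le1\}$. Let $\nu_{n,i}$ count the $i'\le n$ with $i'\ne i$ and $V_{i'}\le1/n$. By H\"older's inequality, or by subadditivity if $q\le1$,
\[
\Big|\sum_{i\le n}X_i'I\{V_i\le1/n\}\Big|^q\le\sum_{i\le n}|X_i'|^qI\{V_i\le1/n\}(1+\nu_{n,i})^{k-1}.
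\]
By $k$-wise independence, the conditional mean of $(1+\nu_{n,i})^{k-1}$ given $(X_i,V_i)$ is the same as for independent summands, so it is at most $C_k$. Multiply by $a_n$, take expectations, and sum over $n$. The result is at most $C_k\sum_ib_i\E|X_i'|^qI\{V_i\le1/i\}$, which is finite by (A).

(ii) We begin with the fourth moment method (cf. Berger [4]). Let $\mathcal N=\{n:Q(\eps/n)\le8z_n\}$. By (4.4) with $k=4$ and the Paley-Zygmund inequality, $\PP(|T_n|\ge z_n/2)\ge c_0$ for $n\in\mathcal N$, where $c_0>0$ is an absolute constant. Fix $\eps$ to be a power of $2$ not exceeding $\min\{c_0/2,1/8\}$. Then $\PP(|S_n|\ge z_n/2)\ge c_0/2$ for $n\in\mathcal N$. Since $L<\infty$ a.s., Lemma 3.3 gives $\sum a_ny_n^q<\infty$ for $y_n=8z_nI\{n\in\mathcal N\}$.

Let $n\le\eps2^l$ and $t_l>y_n$. Since $t_l\ge Q(\eps/n)$, we have $t_l>8z_n$ whether or not $n\in\mathcal N$. On $\{V_i\in\Delta_l\}$ the $i$th summand of $T_n$ vanishes, so $3$-wise independence gives $\E(T_n^2\mid V_i\in\Delta_l)\le z_n^2$. Thus (3.3) holds with $\rho=1/16$. Lemma 3.4 gives (3.4) with $\delta=\eps$ and $\mathcal R=\{0,1,2,\dots\}$.

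Keeping only the terms with $i\le\eps2^{l-1}<n$ in (3.4), we find that
\[
\sum_lt_l^q\sum_{\eps2^{l-1}<n\le\eps2^l}a_n<\infty.
\]
Hence $\sum a_nQ^q(\eps/n)<\infty$. As $z_n<Q(\eps/n)$ off $\mathcal N$, it follows that $\sum a_nz_n^q<\infty$.

Fix $n$ and consider the $l$ with $2^l<n/\eps$. The largest one has $t_l\le Q(\eps/n)$. For the others, $\Delta_l\subset(\eps/n,1]$, so $n2^{-l-1}t_l^2\le z_n^2$. Summing a geometric series, we get
\[
\sum_lt_l^q\sum_{n>\eps2^l}a_n\le C\sum_na_n\big(Q^q(\eps/n)+z_n^q\big)<\infty.
\]
Now $F(t_l,2^l)$ is at most the $l$th term of (3.4) plus $t_l^q\sum_{n>\eps2^l}a_n$. So (A) holds by Lemma 3.1, and (B) and (C) follow from (4.3). ~$\Box$

\vskip 0.3cm

{\it Proof of Corollary 2.2}~ Here $b_n\asymp n^{-q/p}$ and $(W_2)$ holds, so Theorem 2.2 applies. For bounded $X$, both (A) and (2.1) hold. For unbounded $X$, each of them implies that $1\le Q^p(v)\le1/v$ for small $v$. For such $v$, the sum $\sum_{n\le1/v}\min\{1,b_nQ^q(v)\}$ is comparable to the integrand in (2.1), which is $Q^p(v)$ when $q>p$. So (A) is equivalent to (2.1).

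Condition (B) reads $\sum n^{-1}(n^{1-1/p}|\mu_n|)^q<\infty$, which is the stated condition when $p=1$. Let $p\ne1$ and assume (A). By Lemma 3.1, $\kappa_l=2^{-l/p}t_l$ is $q$-summable; in particular $\E|X|<\infty$ if $p>1$. Let $2^{j-1}<n\le2^j$. We have $|\mu_n|\le\int_0^1\min\{Q(v),t_j\}\,dv$, and $|\mu_n-\E X|\le\int_0^{1/n}Q(v)\,dv$ if $p>1$. Hence $n^{1-1/p}|\mu_n|$ for $p<1$, and $n^{1-1/p}|\mu_n-\E X|$ for $p>1$, are at most
\[
C\sum_l2^{-|l-j|\,|1-1/p|}\kappa_l.
\]
This is $q$-summable in $j$. Therefore (B) is automatic for $p<1$, and is equivalent to $\E X=0$ for $p>1$. ~$\Box$

\section{Proofs of Theorems 2.1 and 2.4}

The counterexamples require two lemmas. For real $y>0$ put $\Gamma(y)=\sum_{n\ge y}a_nn^{q/s}\in(0,\infty]$.

\begin{lemma}
If $(W_s)$ fails, then for every integer $D\ge1$ there are an integer $m$ and a number $x$, both as large as we please, such that
\[
F(x,m)\le1/D,\qquad x^qm^{-q/s}\Gamma(Dm)\ge D,\qquad\Gamma(m/2)\le2\Gamma(Dm).\tag{5.1}
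\]
\end{lemma}

{\it Proof}~ For any $\Lambda$ there are arbitrarily large $m_0$ with $\Gamma(m_0)\ge\Lambda m_0^{q/s}b_{m_0}$. Put $m=2Dm_0$ and $x^q=1/(2Db_{m_0})$. Splitting the sum that defines $F(x,m)$ at $m_0$ gives the first inequality. Also $\sum_{m_0\le n<Dm}a_nn^{q/s}\le(2D^2m_0)^{q/s}b_{m_0}$. If $\Lambda$ is large in terms of $D$, this gives $\Gamma(Dm)\ge\Gamma(m_0)/2$, and the other two inequalities follow. ~$\Box$

\vskip 0.3cm

The second lemma says that the $k$th moment tail bound is attained, up to a constant, under limited independence. Results of this kind, and the reduction to matching moments, are known; see Benjamini, Gurel-Gurevich, and Peled [3] and Bun and Steinke [5]. We prove the form needed here. A {\it sign} is a uniform $\pm1$ variable.

\begin{lemma}
For every even $k\ge2$ there is $c>0$ with the following property. If $h\ge1$ is an integer and $1\le y\le c2^h$, then there is a symmetric random vector of $4^h$ signs which are $(k+1)$-wise independent and whose sum $\Sigma$ satisfies $\PP(|\Sigma|\ge y2^h)\ge cy^{-k}$.
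\end{lemma}

{\it Proof}~ Let $m=2^h$ and $w=\lceil y\rceil+k\le(k+2)y$. Let $\pi$ be the law of the sum of $m^2$ independent signs. If $c$ is small, then $m$ is large and $w+1\le m$. By the local limit theorem there is $c_1=c_1(k)>0$ with $\pi\{z\}\ge c_1/m$ for all even $z\in[0,(k+1)m)$.

By Lagrange interpolation there are numbers $\lambda_i$ with $|\lambda_i|\le w^k$ such that $f(w)=\sum_{i=0}^k\lambda_if(i)$ for all polynomials $f$ of degree at most $k$. Define
\[
\pi'=\pi+\frac{c_1}{mw^k}\sum_{0\le z<m,\ z\ {\rm even}}\Big(\delta_{z+wm}-\sum_{i=0}^k\lambda_i\delta_{z+im}\Big).
\]
This is a probability measure on the support of $\pi$. It has the same first $k$ moments as $\pi$, and $\pi'[wm,\infty)\ge c_1w^{-k}/2$.

Draw $\Sigma$ from $\pi'$, and then a $\pm1$ vector uniformly among those with sum $\Sigma$. By Newton's identities, the conditional mean of a product of $d$ distinct coordinates is a polynomial of degree $d$ in $\Sigma$. For $1\le d\le k$ its mean is therefore the same as under $\pi$, namely $0$. Multiply the whole vector by one independent sign. The vector becomes symmetric, and products of $k+1$ coordinates also have mean $0$. ~$\Box$

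\vskip 0.3cm

All our counterexamples have the following form. Put $D_j=4^{j+1}$. Given integers $m_j$ and numbers $x_j>0$ with
\[
m_1\ge2,\qquad m_{j+1}\ge2m_j,\qquad x_{j+1}\ge2x_j,\tag{5.2}
\]
let $J_1,J_2,\dots$ be independent, equal to $j\ge1$ with probability $1/m_j$ and to $0$ otherwise. Let $\{Y_{j,\nu};\,j,\nu\ge1\}$ be an array of symmetric variables of norm one. We require that it be independent of the $J_i$ and that the law of $Y_{j,\nu}$ depend only on $j$. Set
\[
X_i=x_jY_{j,\nu}\quad\mbox{if $i$ is the $\nu$th index with }J_i=j\ge1,\qquad X_i=0\quad\mbox{if }J_i=0.\tag{5.3}
\]
Conditioning on all the $J_i$ shows that the $X_i$ are copies of a symmetric $X$ with $\PP(\|X\|=x_j)=1/m_j$. It also shows that they are $k$-wise independent if the array is.

\vskip 0.3cm

{\it Proof of Theorem 2.1}~ By Theorem 2.3, for independent copies $L<\infty$ a.s. is equivalent to (A)--(C). So (i) and (ii) are equivalent. Case (a) implies (i) by Theorem 2.2, and case (b) implies (ii) by Theorem 2.3. In case (c), condition (C) forces $X=0$ a.s., because $\sigma_n^2\ge n\int_{1/n}^1Q^2(v)\,dv$. So (ii) follows from Theorem 2.3(ii).

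Now suppose that (iii) fails, and take $s=2$. We show that (ii) fails.

{\bf Case 1: $k\le3$.} Choose $(m_j,x_j)$ satisfying (5.2), and (5.1) with $D=D_j$. Let $\eps_j$ ($j\ge1$) and $r_h$ ($h\ge0$) be independent signs. Put $Y_{j,\nu}=\eps_jw_{\nu-1}$, where the Walsh function $w_\nu$ is the product of the $r_h$ over the positions $h$ of the ones in the binary expansion of $\nu$. Any product of one, two, or three distinct entries of this array has mean $0$. So the array is $3$-wise independent.

Let $H$ be the first $h$ with $r_h=-1$. The $w_\nu$ sum to $0$ over each dyadic block of length $2^{H+1}$, so their partial sums are bounded by $2^{H+1}$ in absolute value. This is cancellation of the kind exhibited in [10]. Let $\zeta_j$ be the first $i$ with $J_i=j$. By (5.2), $|S_n|\le2^{H+2}\max_jx_jI\{\zeta_j\le n\}$, and hence
\[
L\le2^{(H+2)q}\sum_jx_j^qb_{\zeta_j}.
\]
Since $\PP(\zeta_j=n)\le1/m_j$ and $b_n$ is nonincreasing, $\E\min\{1,x_j^qb_{\zeta_j}\}\le F(x_j,m_j)\le1/D_j$. Thus $L<\infty$ a.s.

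On the other hand, for $n\ge m_j$ we have $u_n\ge x_j$ and so $\sigma_n^2\ge nx_j^2/m_j$. By (5.1), $\sum a_n\sigma_n^q\ge D_j$ for every $j$. So (C) fails.

{\bf Case 2: $k\ge4$.} Here $q>2\lfloor k/2\rfloor$ and $\Gamma(1)<\infty$. It is enough to take $k$ even with $q>k$, and to construct a $(k+1)$-wise independent sequence for which (A)--(C) hold but $\PP(L=\infty)>0$.

Fix $\lambda\in(1,q/k)$. Choose $(m_j,x_j)$ from Lemma 5.1 with $D=D_j$, and then decrease $x_j$ until
\[
x_j^qm_j^{-q/2}\Gamma(D_jm_j)=j^{-\lambda}.\tag{5.4}
\]
The first and third inequalities in (5.1) are preserved. Since $\Gamma(y)\to0$ as $y\to\infty$, we may choose the $m_j$ successively so large that (5.2) holds and $x_{j+1}^2/m_{j+1}\ge2x_j^2/m_j$.

Condition (B) holds by symmetry. The set $\{v\le1/n:Q(v)=x_j\}$ has measure at most $\min\{1/n,1/m_j\}$. So the series in (A) is at most
\[
\sum_j\Big(F(x_j,m_j)+x_j^q\sum_{n>m_j}a_n\ln(n/m_j)\Big)\le\sum_j\big(D_j^{-1}+Cj^{-\lambda}\big)<\infty.
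\]
If $u_n=x_j$, then $n>m_j/2$ and $\sigma_n^2\le2nx_j^2/m_j$. So the series in (C) is at most
\[
C\sum_jx_j^qm_j^{-q/2}\Gamma(m_j/2)\le C\sum_jj^{-\lambda}<\infty.
\]

We now choose the array. For $h\ge j$ put
\[
\theta_{j,h}=x_j2^h\big(b_{4^{h+1}m_j}\big)^{1/q},\qquad\omega_j=j^{1/k-\lambda/q},\qquad y_{j,h}=\omega_j/\theta_{j,h}.
\]
Note that $\omega_j\to\infty$. By (5.4), $\theta_{j,h}\le1$, so $y_{j,h}\ge1$. Splitting $\Gamma(D_jm_j)$ at the points $4^{h+1}m_j$ gives $\sum_{h\ge j}\theta_{j,h}^q\ge4^{-q}j^{-\lambda}$. Since $k<q$,
\[
\sum_{h\ge j}y_{j,h}^{-k}\ge\omega_j^{-k}\Big(\sum_{h\ge j}\theta_{j,h}^q\Big)^{k/q}\ge\frac{4^{-k}}j.
\]
Call $(j,h)$ active if $h\ge j$ and $y_{j,h}\le c2^h$, with $c$ from Lemma 5.2. The inactive pairs with $h\ge j$ contribute at most $\sum_j\sum_{h\ge j}(c2^h)^{-k}<\infty$ in total. So for every $j_0$, the sum of $y_{j,h}^{-k}$ over the active pairs with $j\ge j_0$ diverges.

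Cut row $j$ of the array into consecutive blocks of lengths $4^h$, $h\ge0$, and make all blocks of all rows independent. For an active pair use the vector of Lemma 5.2 with $y=y_{j,h}$. Elsewhere use independent signs. The array is then $(k+1)$-wise independent. Let $\Sigma_{j,h}$ be the sum of block $(j,h)$. By the second Borel-Cantelli lemma, a.s. there are active pairs with arbitrarily large $j$ such that $|\Sigma_{j,h}|\ge y_{j,h}2^h$.

Block $(j,h)$ ends before position $2\cdot4^h$ of its row. By Chebyshev's inequality, the probability that (5.3) has not used all of it by time $4^{h+1}m_j$ is at most $4^{-h}$. These probabilities are summable over $h\ge j\ge1$. Let $Z_{j,h}(n)$ be the sum of those $X_i$, $i\le n$, that come from block $(j,h)$. Then a.s. there are pairs with arbitrarily large $j$ for which
\[
\sum_na_n|Z_{j,h}(n)|^q\ge x_j^q|\Sigma_{j,h}|^qb_{4^{h+1}m_j}\ge\omega_j^q.
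\]

Given the $J_i$, the sequences $Z_{j,h}$ are independent and symmetric, and their sum is $\{S_n\}$. L\'evy's inequality [11, Proposition 2.3] states that $\PP(\max_i\|Z_i\|>t)\le2\PP(\|\sum_iZ_i\|>t)$ for independent symmetric vectors $Z_i$. Apply it conditionally to the seminorm $(\sum_{n\le N}a_n|z(n)|^q)^{1/q}$ and let $N\to\infty$. We get $\PP(L>t^q)\ge1/2$ for every $t$. Hence $\PP(L=\infty)\ge1/2$. ~$\Box$

\vskip 0.3cm

{\it Proof of Theorem 2.4}~ By approximation, it is enough to prove (1.1) for simple $Y_i$ with values in a finite-dimensional $\ell_r^N$. Fix such $Y_i$ and consider the linear map
\[
(f_i)_{i\le n}\mapsto\sum_{i\le n}\big(f_i(Y_i)-\E f_i(Y_i)\big).
\]
Give its domain the norm $(\sum_i\E\|f_i(Y_i)\|_r^s)^{1/s}$ and its range the norm of $L_s(\ell_r^N)$, with complex scalars. The map has norm at most $2$ for $(s,r)=(1,1)$ and $(1,\infty)$. By orthogonality it has norm at most $1$ for $(s,r)=(2,2)$. The Riesz-Thorin theorem for mixed norms [2] gives norm at most $2$ when $s=\min\{r,r'\}$. So $\ell_r$ is of pairwise type $s$, and Theorem 2.2 gives the criterion under $(W_s)$.

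Suppose that $(W_s)$ fails. Choose $(m_j,x_j)$ satisfying (5.2), and (5.1) with $D=D_j$. Multiplying the sequence of Case 1 above by a unit vector gives a symmetric pairwise independent sequence with $L<\infty$ a.s. We construct another, with the same law of $\|X\|$, for which $\PP(L=\infty)>0$. This suffices, since for symmetric $X$ conditions (A) and (B) depend only on the law of $\|X\|$.

Choose $N_j$ with $x_j^q\sum_{m_j\le n\le N_j}a_n(n/m_j)^{q/s}\ge D_j/2$. We take the rows of the array to be independent of each other and supported on disjoint finite sets of coordinates. Each row will be pairwise independent and will satisfy
\[
\PP\Big(\Big\|\sum_{\nu\le n}Y_{j,\nu}\Big\|\ge\tfrac12n^{1/s}\ \mbox{ for all }n\le N_j\Big)\ge\tfrac12.\tag{5.5}
\]
If $r\le2$, take independent signs times independent uniform choices among $N_j^2$ basis vectors. The first $N_j$ choices are distinct with probability at least $1/2$, which gives (5.5).

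If $r>2$, index the coordinates by a field $\mathbb F$ with $P=2^d\ge\max\{2,N_j\}$ elements, and let $\chi$ be a nontrivial additive character. List the elements as $f_1,\dots,f_P$ so that the first $2^h$ form an additive subgroup for each $h\le d$. Let $\alpha_1,\alpha_2,\alpha_3$ be uniform on $\mathbb F$ and let $\eps$ be a sign, all independent. Put
\[
Y_{j,\nu}(x)=P^{-1/r}\eps\chi(f_\nu\alpha_3)\,\chi\big((\alpha_1+f_\nu\alpha_2)x\big),\qquad x\in\mathbb F,\ \nu\le P,
\]
and continue the row with independent copies of this block. The pairs $(\eps\chi(f_\nu\alpha_3),\alpha_1+f_\nu\alpha_2)$ are uniform and pairwise independent.

Let $n\le P$ and $n\le2^h<2n$. If $\alpha_2\ne0$, there are $P2^{-h}$ points $x$ at which $\chi(f_\nu(\alpha_2x+\alpha_3))=1$ for all $\nu\le2^h$. At each such point the sum of the first $n$ vectors has modulus $nP^{-1/r}$. Its norm is thus at least $n2^{-h/r}\ge\frac12n^{1/r'}$, and (5.5) holds.

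For $m_j\le n\le N_j$, the Paley-Zygmund inequality shows that with probability at least $1/8$, at least $n/(2m_j)$ of the indices $i\le n$ have $J_i=j$. By (5.5) and the disjointness of the supports,
\[
\PP\big(\|S_n\|\ge\tfrac14x_j(n/m_j)^{1/s}\big)\ge\tfrac1{16}.
\]
If $L$ were a.s. finite, Lemma 3.3 would show that the $D_j$ are bounded, which is false. ~$\Box$

\vskip 0.3cm

We close with two examples.

\begin{example}
Let $q=1$ and $a_n=n^{-3/2}\ln^{-\lambda}(n+1)$ with $\lambda>1$. This is a logarithmic version of the endpoint $p=2$ of Theorem 1.2. Condition $(W_2)$ fails. By Theorem 2.1, {\rm (A)--(C)} characterize a.s. convergence under $4$-wise independence, but not under $3$-wise independence.
\end{example}

\begin{example}
For $q<1=p$, the criterion stated in the arXiv version of [16, Theorem 1.4] consists of $\E X=0$ and a condition equivalent to (2.1). The condition on $\mu_n$ in Corollary 2.2 does not follow from these and has to be added. Take $q=1/2$, and let $X$ be bounded below, with mean $0$ and $\PP(X>t)=t^{-1}\ln^{-3}t$ for large $t$. Then $Q(v)\sim v^{-1}\ln^{-3}(1/v)$ as $v\to0$, so (2.1) holds. But $\mu_n\sim-1/(2\ln^2n)$, so $\sum|\mu_n|^{1/2}/n=\infty$. By Theorem 2.2, $\sum n^{-3/2}|S_n|^{1/2}=\infty$ a.s., even for independent summands.
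\end{example}

\vskip 0.3cm

\noindent{\bf References}

\begin{enumerate}
\item Ari\~no, M. A., Muckenhoupt, B.: Maximal functions on classical Lorentz spaces and Hardy's inequality with weights for nonincreasing functions. Trans. Amer. Math. Soc. {\bf 320}, 727-735 (1990).
\item Benedek, A., Panzone, R.: The space $L^p$, with mixed norm. Duke Math. J. {\bf 28}, 301-324 (1961).
\item Benjamini, I., Gurel-Gurevich, O., Peled, R.: On $K$-wise independent distributions and Boolean functions. arXiv:1201.3261 (2012).
\item Berger, B.: The fourth moment method. SIAM J. Comput. {\bf 26}, 1188-1207 (1997).
\item Bun, M., Steinke, T.: Weighted polynomial approximations: limits for learning and pseudorandomness. arXiv:1412.2457 (2014).
\item Chen, P., Bai, P., Sung, S. H.: The von Bahr-Esseen moment inequality for pairwise independent random variables and applications. J. Math. Anal. Appl. {\bf 419}, 1290-1302 (2014).
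\item Etemadi, N.: An elementary proof of the strong law of large numbers. Z. Wahrsch. Verw. Gebiete {\bf 55}, 119-122 (1981).
\item Hechner, F., Heinkel, B.: The Marcinkiewicz-Zygmund LLN in Banach spaces: A generalized martingale approach. J. Theor. Probab. {\bf 23}, 509-522 (2010).
\item Hoffmann-J{\o}rgensen, J., Pisier, G.: The law of large numbers and the central limit theorem in Banach spaces. Ann. Probab. {\bf 4}, 587-599 (1976).
\item Janson, S.: Some pairwise independent sequences for which the central limit theorem fails. Stochastics {\bf 23}, 439-448 (1988).
\item Ledoux, M., Talagrand, M.: Probability in Banach Spaces. Springer-Verlag, Berlin (1991).
\item Li, D., Qi, Y., Rosalsky, A.: A refinement of the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers. J. Theor. Probab. {\bf 24}, 1130-1156 (2011).
\item Li, D., Qi, Y., Rosalsky, A.: A characterization of a new type of strong law of large numbers. Trans. Amer. Math. Soc. {\bf 368}, 539-561 (2016).
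\item Rio, E.: Vitesses de convergence dans la loi forte pour des suites d\'ependantes. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 320}, 469-474 (1995).
\item Rosenthal, H. P.: On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. Israel J. Math. {\bf 8}, 273-303 (1970).
\item Th\`anh, L. V.: On the $(p,q)$-type strong law of large numbers for sequences of independent random variables. arXiv:2008.01306 (2020).
\item Th\`anh, L. V.: On the Baum-Katz theorem for sequences of pairwise independent random variables with regularly varying normalizing constants. arXiv:2105.12998 (2021).
\end{enumerate}

\end{document}
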